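\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\calclayout

\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\ot}{\otimes}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\ov}{\overline}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\TT}{\mathbb T}
\newcommand{\UU}{\mathbb U}
\newcommand{\JJ}{\mathbb J}
\renewcommand{\d}{\partial}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\chr}{char}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{qa}{Question A}
\newtheorem*{qb}{Question B}
\newtheorem*{ex}{Example}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Yoneda Algebras Almost Generated in Degree One}
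\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Let $(R,\m,k)$ be a commutative Noetherian local ring.
 \c Sega asked whether the maps
$\Tor^R_i(k,R/\m^{n+1})\to\Tor^R_i(k,R/\m^n)$, with $n$ fixed,
must vanish for all $i>0$ once they vanish for all large~$i$.
 For $n=1$, this asks whether a Yoneda algebra $\Ext_R(k,k)$ that is
a finite module over the subalgebra generated in degree one must
coincide with that subalgebra.
 We find the answer for every $n$ and every residue field.
 It is positive when $n=1$ and $k$ has characteristic~$2$, and
negative in all the other cases.
 We also determine the possible degrees of the module generators.
 The counterexamples for $n=1$ are Koszul graded rings with nonflat
components over a regular local base.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\setcounter{subsection}{-1}
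\subsection{{}}
 L.~Avramov and I.~Peeva proved in~\cite{AP} that a commutative
standard graded algebra is Koszul as soon as its residue field has
finite regularity.
 So the tail of the minimal resolution of the residue field
controls its beginning.
 J.~Herzog and S.~Iyengar~\cite{HI} introduced the \emph{linearity
defect}, which makes sense over any local ring, and asked whether
the linearity defect of the residue field is zero whenever it is
finite.
 In 2013, L.~\c Sega~\cite{Sega} split their question into a sequence
of separate questions, one for each power of the maximal ideal.
 Her questions are the subject of this paper.

\subsection{{}}
 Throughout, $(R,\m,k)$ is a commutative Noetherian local ring.
 Consider the natural maps
$$
 \nu^n_i\colon\Tor^R_i(k,R/\m^{n+1})\rarrow\Tor^R_i(k,R/\m^n),
 \qquad n\ge1.
$$
 By~\cite[Theorem~2.2]{Sega}, the linearity defect of $k$ is at
most~$d$ if and only if $\nu^n_i=0$ for all $n$ and all $i>d$.
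 The following is~\cite[Question~2]{Sega}.

\begin{qa}
 Fix $n\ge1$.
 If $\nu^n_i=0$ for all $i\gg0$, is $\nu^n_i=0$ for all $i>0$?
\end{qa}

 The principal case is $n=1$.
 Let $E=\Ext_R(k,k)$ be the Yoneda algebra and $R^!\subset E$ be
the subalgebra generated by~$E^1$.
 The rank of $\nu^1_i$ is the number of minimal generators of
degree~$i$ of the right $R^!$-module~$E$ (see~\ref{operators}).
 So for $n=1$ one obtains~\cite[Question~3]{Sega}.

\begin{qb}
 If $E$ is a finitely generated $R^!$-module, is $E=R^!$?
\end{qb}

\subsection{{}} \label{known}
 All the earlier results on these two questions that we know of are
positive, and are due to \c Sega~\cite{Sega}.
 She answered Question~B for standard graded algebras
(using~\cite{AP}), for complete intersections, and in the case when
$E$ is generated over $R^!$ in degrees~$\le2$.
 She answered Question~A for rings with $\m^{n+2}=0$.
 For related work on generation of Yoneda algebras, see~\cite{HS}.
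 The papers~\cite{AMR,AM,KN} deal with the question of Herzog and
Iyengar, where all $n$ are taken at once; we make no claim about
that question.

\subsection{{}}
 We prove the following.

 \emph{Question~A has a positive answer for all local rings with
a given residue field~$k$ if and only if $n=1$ and\/ $\chr k=2$.}

 In particular, the answer to Question~B is ``yes'' in residue
characteristic~$2$, mixed characteristic included, and ``no'' over
every field of any other characteristic.
 More precisely, when $\chr k\ne2$, the polynomials that occur as
$\sum_i(\rk\nu_i^1)\,t^i$ are exactly the products
$$
 (1+t^{d_1})\dotsm(1+t^{d_r}),\qquad\text{$r\ge0$, \ all $d_j$ odd
 and $\ge3$.}
$$
 For $n\ge2$ our counterexamples are complete intersections.
 Thus three of the hypotheses in~\ref{known} are sharp: module
generators of degree~$3$ cannot be allowed; algebra generators of
degree~$2$ cannot be allowed in the graded case; and the theorem on
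complete intersections does not extend to any $n\ge2$.

\subsection{{}}
 Let us explain the difficulty with Question~B.
 The algebra $E$ is the enveloping algebra of the homotopy Lie
algebra~$\pi$ of~$R$.
 It is easy to produce a ring with an element $x\in\pi^3$ outside
of~$R^!$.
 But a single element of even degree in $\pi\setminus R^!$
makes $E$ infinite over~$R^!$.
 So $x^2$ and all the brackets $[x,a]$ with $a\in\pi^1$ have to lie
in~$R^!$.
 Adding variables to the ring in order to express these elements
creates new brackets, which have to be expressed in turn.
 One has to stop this process, and to retain control over $E$ in all
degrees.

\subsection{{}}
 The way to do so is suggested by L.~Positselski's paper~\cite{Pos}
on Artin--Tate motives.
 There, Koszulity is defined for a graded ring with an arbitrary
component of degree zero, without any flatness assumption, and is
shown to be independent of that component~\cite[Sections~5 and~7]{Pos}.
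 Koszulity of a cohomology ring is then used to force all the higher
extensions to be products of the first ones~\cite[Section~8]{Pos}.
 When the base ring has to be retained, one replaces the nonflat
components by flat DG resolutions~\cite[Remark~1 in~7.4, and~9.17]{Pos}.

 We take a regular local ring $P$ for the base and consider graded
rings $R=P\oplus U\oplus V$, with $U$ in weight~$1$ and $V$ in
weight~$2$.
 We arrange that the homology algebra $\Tor^P(R,k)$ be Koszul with
respect to the weight.
 Then $E$ is governed by the weights~$\le2$, while one remains
free to place a nonlinear syzygy $y$ in the resolution of
the $P$-module~$U$.
 This syzygy provides the element~$x$.
 The infinitely many conditions on~$x$ reduce to one:
multiplication by $y$ must be an injective map
$\Tor^P(U,k)\rarrow\Tor^P(V,k)$.
 In particular, one needs $y^2\ne0$, and this is where
the characteristic enters.
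 The version of Koszul duality that we use is proved directly.

\subsection{{}}
 Several other ingredients are borrowed.
 Our Koszulity criterion is a version for complexes of the one
of A.~Conca~\cite{Con} (see also~\cite{AIS}), and the resolution it
provides is modeled on Priddy's~\cite{Pr}.
 The quadrics of Section~\ref{toy} for $n=2$ are those of Huneke
and Ulrich~\cite{HU}.
 The use of divided powers of even elements to study $\nu^1$ is
taken from~\cite[Section~4]{Sega}.
 Our argument for odd elements in characteristic~$2$ is modeled on
Cartan's operations~\cite{Car}; compare Andr\'e's work~\cite{And}
on deviations in flat extensions.

\subsection{{}}
 The simpler case $n\ge2$ is treated in Section~\ref{toy}.
 In Section~\ref{base} we compute the maps $\nu^1$ for a class of
Koszul rings over a regular base, and in Section~\ref{construction}
we construct rings in this class.
 Section~\ref{two} deals with the characteristic~$2$.
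 The results are assembled in Section~\ref{conclusions}.
 Notation and the standard facts that we quote are collected in
Appendix~\ref{appx}.

\section{Toy Example: Complete Intersections} \label{toy}

\subsection{Quadrics with one syzygy of low degree} \label{quadrics}
 Let $k$ be any field, $n\ge2$, and $P=k[t_1,\dots,t_{2n}]$.
 Let $B^\bullet$ be the dual of the minimal resolution of
$P/(t)^{n-1}$ (see~\ref{powers}).
 Choose homogeneous bases $\xi_1,\dots,\xi_b$ in $B^1$ and
$z_1,\dots,z_a$ in~$B^2$.
 The differential of $B^\bullet$ acts by
$$
 1\longmapsto\rho=\textstyle\sum_jp_j\xi_j,\qquad
 \xi_j\longmapsto q_j=\sum_lc_{jl}z_l,
$$
where the $p_j\in P$ have degree $n-1$ and the $c_{jl}\in P$ are
linear.

 Introduce additional variables $w_1,\dots,w_b$.
 View the $q_j$ as quadrics in the polynomial ring $S=k[t,z,w]$,
and set $A=S/(q_1,\dots,q_b)$.
 Let $C=S\la\xi_1,\dots,\xi_b\ra$ be the Koszul complex,
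$\d\xi_j=q_j$.
 Grade $C$ by the \emph{length}, that is, the total degree
in $t$, $z$, $w$, and~$\xi$.
 The differential raises the length by~$1$, and $\rho$ is a cycle
of length~$n$.

\begin{lem}
 The homology $H_{>0}(C)$ vanishes in the lengths~$<n$ and is
spanned by the class of $\rho$ in the length~$n$.
 The classes $v\rho$, where $v$ runs over the variables of~$S$, are
linearly independent in $H_1(C)$.
\end{lem}

\begin{proof}
 Adjoin a divided power variable $y$ of degree~$2$ with $\d y=\rho$,
and set $\widetilde C=C\la y\ra$.
 Define the \emph{weight} as the total degree in $z$, $\xi$, and~$y$.
 It is preserved by the differential.
 We claim that $H_{>0}(\widetilde C)$ vanishes in the weights $r\le n$.

 The variables $w$ only contribute a tensor factor $k[w]$, so we
omit them in checking this.
 The component of weight $r$ is then a complex of finitely generated
free $P$-modules in the homological degrees $0,\dots,2r$.
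 After localizing at a prime different from $(t)$, the complex
$B^\bullet$ becomes split exact.
 So $B^1=P\rho\oplus B'$ and $B^2=\d B'\oplus B''$, with $\d$
injective on~$B'$.
 Accordingly, $\widetilde C$ becomes the tensor product of
$\Sym(B'')$, the Koszul complex $\Lambda(B')\ot\Sym(\d B')$, and
the complex $P\la\rho,y\ra$ with $\d y=\rho$.
 The last two factors are free resolutions of the localized ring~$P$.
 Hence the homology in positive degrees has finite length in each
weight.
 As $2r\le\dim P$, the claim follows from the acyclicity
lemma~\ref{powers}.

 Now consider the exact sequence
$0\rarrow C\rarrow\widetilde C\rarrow\widetilde C\rarrow0$,
where the surjection takes $y^{(j)}$ to $y^{(j-1)}$.
 This map lowers the homological degree by~$2$ and the weight by~$1$.
 The long exact sequence shows that, in the weights $r\le n$, one has
$H_i(C)=0$ for $i\ge2$, while multiplication by $\rho$ identifies
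the weight $r-1$ part of $A=H_0(\widetilde C)$ with the weight $r$
part of $H_1(C)$.
 Elements of $C$ of length~$\le n$ have weight~$\le n$, and
the elements $v\rho$ have weight $\le2\le n$.
 Both assertions follow.
\end{proof}

\subsection{The maps $\nu^n$} \label{ci-theorem}
 Let $R$ be the localization at the origin of the ring
$$
 S/(q_1+w_1^{n+2},\ \dots,\ q_b+w_b^{n+2}).
$$
 These equations are monic in distinct variables $w_j$, so $R$ is
a complete intersection.

\begin{thm}
 For the ring $R$, the map $\nu^n_2$ has rank\/~$1$, and $\nu^n_i=0$
for all the other $i>0$.
\end{thm}

\begin{proof}
 By Tate's theorem (see~\ref{closures}), the minimal resolution of $k$
is $F=R\la X,T\ra$, with
$$
 \d X_v=v,\qquad
 \d T_j=\textstyle\sum_lc_{jl}X_{z_l}+w_j^{n+1}X_{w_j}.
$$
 Consider the complex $\TT=A\la X,T\ra$ with $\d X_v=v$ and
$\d T_j=\sum_lc_{jl}X_{z_l}$.
 Its differential has the form $\sum_vv\ot D_v$ for certain operators
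$D_v$ on $k\la X,T\ra$.
 Assign length~$0$ to $X$ and $T$, and denote the length by the outer
subscript.
 Then $F/\m^{n+1}F=\TT/A_{\ge n+1}\TT$.
 Since the differential of $\TT$ raises the length by exactly~$1$,
it follows that
\begin{equation} \label{rank}
 \rk\nu^n_i=\textstyle\sum_{l<n}\dim H_i(\TT)_l.
\end{equation}

 Set $\UU=C\la X,T\ra$, with $\d X_v=v$ and
$\d T_j=\xi'_j=\sum_lc_{jl}X_{z_l}-\xi_j$.
 This differential also raises the length by~$1$.
 One has $\UU=S\la X\ra\ot_kk\la\xi',T\ra$, so $H(\UU)=k$.
 The surjection $\UU\rarrow\TT$ has the kernel
$\JJ=J\ot_kk\la X,T\ra$, where $J=\ker(C\to A)$.
 Therefore
$$
 H_i(\TT)_l\simeq H_{i-1}(\JJ)_{l+1}\qquad\text{for $i>0$.}
$$
 Filter $\JJ$ by the homological degree of the second factor.
 As $H(J)=H_{>0}(C)$, we obtain a first quadrant spectral sequence
converging to $H(\JJ)$, with the first page $H_{>0}(C)\ot k\la X,T\ra$
and the differential $h\ot c\mapsto\pm\sum_vvh\ot D_vc$ on it.

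 By Lemma~\ref{quadrics}, the first page vanishes in the lengths~$<n$.
 Hence $H_i(\TT)_l=0$ for $i>0$ and $l\le n-2$.
 For $l=0$, this says that the common kernel of the $D_v$ is
$k\cdot1$.
 In the length~$n$, the first page is $\rho\ot k\la X,T\ra$.
 Since the classes $v\rho$ are independent, the kernel of
the differential on it is spanned by $\rho\ot1$.
 This element is a cycle in~$\JJ$, and no differential can hit it,
as there is nothing in the length $n-1$.
 So $H(\JJ)_n$ is one-dimensional and sits in the homological
degree~$1$.
 It remains to use~\eqref{rank}.
\end{proof}

\begin{ex}
 For $n=2$, the ring $R$ is defined by the four equations
$\sum_{j=1}^4z_{ij}t_j+w_i^4=0$, where $(z_{ij})$ is a generic
alternating $4\times4$ matrix.
\end{ex}

\section{Koszul Rings over a Regular Base} \label{base}

 Let $(P,\n,k)$ be a regular local ring.
 Let $R=P\oplus U\oplus V$ be a commutative ring graded by
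the \emph{weights} $0$, $1$, $2$, where $U$ and $V$ are finitely
generated $P$-modules.
 It is local, with $\m=\n\oplus U\oplus V$.
 Unadorned tensor products of $P$-modules are taken over~$P$, and
a bar denotes reduction modulo~$\n$.

 Let $G$ and $H$ be the minimal free resolutions of $U$ and $V$
over~$P$.
 Choose a morphism of complexes $\mu\colon G\ot G\rarrow H$ lifting
the multiplication.
 In this section we assume that the graded $P$-module $G$ has
a direct summand $G'$ such that
\begin{equation} \label{koszul}
 \mu(G'\ot G')=0\qquad\text{and}\qquad\mu(G'\ot G)=H.
\end{equation}

\subsection{The dual coring} \label{coring}
 Set $\Gamma=G[1]$ and $\Delta=H[2]$.
 These complexes start in the homological degrees $1$ and~$2$.
 The rule $g\ot g'\mapsto(-1)^{|g|}\mu(g\ot g')$, where $|g|$ is
the degree in~$G$, defines a morphism of complexes
$\beta\colon\Gamma\ot\Gamma\rarrow\Delta$.
 It satisfies~\eqref{koszul} for $\Gamma'=G'[1]$.

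 Put $C_0=P$ and $C_1=\Gamma$.
 For $r\ge2$, define inductively $C_r\subset\Gamma\ot C_{r-1}$ as
the kernel of the composition
$$
 \beta_r\colon\ \Gamma\ot C_{r-1}\rarrow\Gamma\ot\Gamma\ot C_{r-2}
 \overset{\beta\ot1}{\rarrow}\Delta\ot C_{r-2}.
$$

\begin{lem}
 For every $r\ge2$, the sequence of complexes
\begin{equation} \label{sequence}
 0\rarrow C_r\rarrow\Gamma\ot C_{r-1}\rarrow\Delta\ot C_{r-2}\rarrow0
\end{equation}
is exact and termwise split.
 Each $C_r$ is a bounded minimal complex of finitely generated free
$P$-modules, concentrated in the degrees~$\ge r$.
\end{lem}

\begin{proof}
 We show by induction that already the restriction of $\beta_r$ to
$\Gamma'\ot C_{r-1}$ is surjective.
 For $r=2$ this is a part of~\eqref{koszul}.
 Suppose it holds for~$r$.
 Given $\gamma\in\Gamma'$ and $c\in\Gamma\ot C_{r-1}$, choose
$c'\in\Gamma'\ot C_{r-1}$ with $\beta_r(c')=\beta_r(c)$.
 Then $c-c'\in C_r$.
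 As $\beta(\Gamma'\ot\Gamma')=0$, we have
$$
 \beta_{r+1}(\gamma\ot(c-c'))=(\beta\ot1)(\gamma\ot c).
$$
 By~\eqref{koszul}, such elements span $\Delta\ot C_{r-1}$.

 Now it follows by induction that the terms of all the complexes
are free and \eqref{sequence} splits termwise.
 So $C_r$ is a subcomplex of the minimal complex $\Gamma^{\ot r}$
and a direct summand of it as a graded module.
 This proves the second assertion.
\end{proof}

\begin{rem}
 Reduced modulo $\n$, the sequences~\eqref{sequence} form the Koszul
complex of the algebra $\Tor^P(R,k)=k\oplus\ov G\oplus\ov H$ graded
by weight, so this algebra is Koszul.
 When $P$ contains~$k$, the same induction applies to the vector spaces
$U$ and $V$, and shows that $k\oplus U\oplus V$ is Koszul.
 By the independence of the base ring~\cite[Section~7]{Pos}, the graded
ring $R$ is then Koszul in the sense of that paper, although it need
not be flat over~$P$.
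\end{rem}

\subsection{The minimal resolution} \label{resolution}
 Let $\epsilon\colon\Gamma\rarrow U$ be the augmentation on
$\Gamma_1=G_0$ and zero on the other terms.
 Define an $R$-linear operator $\tau$ of degree $-1$ on
$L=\bigoplus_{r\ge0}R\ot C_r$ as zero on $R\ot C_0$ and, for $r\ge1$,
as the restriction of the map
$$
 R\ot\Gamma\ot C_{r-1}\rarrow R\ot C_{r-1},\qquad
 a\ot\gamma\ot c\longmapsto a\epsilon(\gamma)\ot c.
$$
 It anticommutes with the differential $d$ of the complexes $C_r$,
because $\epsilon d=0$ and $\Gamma_1$ is odd.
 One has $\tau^2=0$, because $\beta$ lifts the multiplication and
$\beta_r$ annihilates~$C_r$.
 Endow $L$ with the differential $d+\tau$.
 Let $K$ be the Koszul complex of a regular system of parameters
$t_1,\dots,t_e$ in~$P$.

\begin{prop}
 The complex $F=K\ot L$ is a minimal free resolution of $k$ over~$R$.
\end{prop}

\begin{proof}
 Assign weight $r$ to~$C_r$; then the differential of $L$ preserves
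the total weight.
 The part of weight~$0$ is~$P$.
 The part of weight~$1$ is, up to a sign, the cone of
the quasi-isomorphism $G\rarrow U$.
 The part of weight $r\ge2$ is the total complex of
$$
 C_r\rarrow U[1]\ot C_{r-1}\rarrow V[2]\ot C_{r-2}.
$$
 The augmentations of $G$ and $H$ map the exact
sequence~\eqref{sequence} to this sequence of complexes.
 They are quasi-isomorphisms on each of the three terms, since the
$C_r$ are bounded complexes of free modules.
 So all the parts of positive weight are acyclic.

 Thus $L$ is a free resolution of the $R$-module $P=R/(U\oplus V)$,
and $K\ot L$ is a free resolution of~$k$.
 Its terms are finitely generated, and the entries of its
differential belong to $\n+U$, by Lemma~\ref{coring}.
\end{proof}

\subsection{Computation of $\nu^1$} \label{criterion}
 For a minimal complex $F$, we denote by $W(F)\subset\ov F$ the common
kernel of its coefficient operators (see~\ref{operators}).

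\begin{thm}
 In addition to~\eqref{koszul}, assume that $G$ has length $\delta>0$
and that there is a nonzero element $y\in\ov G_\delta$ such that
\begin{enumerate}
\item $W(G)=\ov G_0\oplus ky$;
\item the map $\ov G\rarrow\ov H$, \ $g\mapsto\ov\mu(y\ot g)$, is
injective.
\end{enumerate}
 Then for the ring $R$ one has\/ $\sum_i(\rk\nu^1_i)\,t^i=
1+t^{\delta+1}$.
\end{thm}

\begin{proof}
 We have to compute $W(F)$ for the resolution $F$
from~\ref{resolution}.
 By~\eqref{koszul}, $V=U\cdot U$.
 So $\m$ is minimally generated by the $t_j$ and the images of
a basis of~$\Gamma_1$.

 Put $\ov C=\bigoplus_r\ov C_r$, and let $D_j$ be the coefficient
operator of $t_j$ on the minimal complex $\bigoplus_rC_r$ over~$P$.
 By Lemma~\ref{coring}, $\ov C_r$ is a subspace of
$\ov\Gamma\ot\ov C_{r-1}$ for $r\ge1$, and $D_j$ acts on it by
the Leibniz rule.
 For a homogeneous linear function $\psi$ on $\ov\Gamma$, let
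$\iota_\psi\colon\ov C\rarrow\ov C$ be the contraction
$\gamma\ot c\mapsto\psi(\gamma)c$, extended by zero to~$\ov C_0$.
 The Leibniz rule gives
\begin{equation} \label{commutator}
 \iota_{\psi\circ D_j}=\iota_\psi D_j\pm D_j\iota_\psi.
\end{equation}

 Let $(e_I)_{I\subset\{1,\dots,e\}}$ be the standard basis of~$K$,
and let $c=\sum_Ie_I\ot c_I$ belong to $W(F)$.
 Since the coefficient operator of $t_j$ annihilates~$c$, we have
\begin{equation} \label{recursion}
 D_jc_I=\pm c_{I\cup\{j\}}\ \text{ for $j\notin I$},\qquad
 D_jc_I=0\ \text{ for $j\in I$}.
\end{equation}
 Since the remaining coefficient operators annihilate~$c$, we have
$\iota_\psi c_I=0$ for all $I$ and all $\psi\in\ov\Gamma{}_1^*$.

 Let $Z\subset\ov C$ be the span of the elements~$c_I$.
 It is preserved by the~$D_j$.
 By~\eqref{commutator}, the set of all homogeneous $\psi$ with
$\iota_\psi Z=0$ is closed under $\psi\mapsto\psi\circ D_j$.
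 For $i\ge2$, the functions $\psi\circ D_j$ with
$\psi\in\ov\Gamma{}_{i-1}^*$ span the annihilator of $W(\Gamma)_i$
in~$\ov\Gamma{}_i^*$.
 By~(1), this annihilator is the whole of $\ov\Gamma{}_i^*$ for
$i\le\delta$, and is the annihilator of $y$ in the top degree
$i=\delta+1$.
 So induction on~$i$ shows that $\iota_\psi Z=0$ whenever $\psi(y)=0$.

 Consequently, the component of weight $r\ge1$ of any element of $Z$
has the form $y\ot c'$ with $c'\in\ov C_{r-1}$.
 If $r\ge2$, then $c'\in\ov\Gamma\ot\ov C_{r-2}$ and
$(\ov\beta\ot1)(y\ot c')=0$, whence $c'=0$ by~(2).
 Thus $Z\subset k\oplus ky$.
 The $D_j$ annihilate this space, so $c_I=0$ for $I\ne\varnothing$
by~\eqref{recursion}.

 We have shown that $W(F)$ is contained in the span of $1\ot1$ and
$1\ot y$.
 Both elements are annihilated by all the coefficient operators,
and their degrees are $0$ and $\delta+1$.
\end{proof}

\section{One Nonlinear Syzygy} \label{construction}

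 In this section $k$ is a field and $\delta\ge2$ is an even integer.
 Let $P_0\subset P$ be the localizations at the origin of
$$
 k[t_1,\dots,t_{2\delta}]\ \subset\
 k[t_1,\dots,t_{2\delta},s_1,\dots,s_\delta].
$$

\subsection{Two modules} \label{modules}
 The first module below carries the nonlinear syzygy.
 The second one has no such syzygy, but its resolution covers
that of the first.

\begin{lem}
 There exist finitely generated $P$-modules $M$ and $N$ whose minimal
resolutions $G^M$ and $G^N$ have length~$\delta$ and the following
properties:
\begin{enumerate}
\item $W(G^M)=\ov G{}^M_0\oplus ky$, where $0\ne y\in\ov G{}^M_\delta$;
\item $W(G^N)=\ov G{}^N_0$;
\item there is a surjective morphism of complexes
$p\colon G^N\rarrow G^M$;
\item $\Tor_i^P(M,M)=0=\Tor_i^P(M,N)$ for all $i>0$.
\end{enumerate}
\end{lem}

\begin{proof}
 Let $B^\bullet$ be the dual of the minimal resolution of $P_0/(t)^2$
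over~$P_0$ (see~\ref{powers}).
 Its initial segment
\begin{equation} \label{segment}
 0\rarrow B^0\rarrow B^1\rarrow\dotsb\rarrow B^\delta
\end{equation}
is a minimal resolution of a $P_0$-module~$M_0$.
 Set $M=P\ot_{P_0}M_0$ and $G^M_i=P\ot_{P_0}B^{\delta-i}$.
 Let $y$ be the class of the generator of $B^0=P_0$.
 The first map in~\eqref{segment} has quadratic entries, so
$y\in W(G^M)$.
 The other maps are matrices of linear forms.
 A constant vector annihilated by one of them lies, by exactness, in
the image of the preceding map, and hence is zero.
 This proves~(1).

 Outside of the closed point, the complex~\eqref{segment} is a split
resolution of a locally free module.
 So the homology of its tensor square in positive degrees has
finite length.
 The tensor square has length $2\delta=\dim P_0$, hence this homology
vanishes by the acyclicity lemma.
 As $P$ is flat over~$P_0$, we get the first equation in~(4).

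 Let $K'$ be the exterior algebra over $P$ on generators
$\eta_1,\dots,\eta_\delta$ of degree~$-1$, with the differential of
multiplication by $\sum_js_j\eta_j$.
 Its only homology is $P/(s)=P_0$ in degree~$-\delta$.
 Hence the minimal complex $X=G^M\ot K'$ is a free resolution of
the $P$-module $M_0=M/(s)M$ placed in degree~$-\delta$.
 Set $G^N=X/X_{<0}$.
 This is a minimal resolution of length $\delta$ of a module~$N$,
which is the $\delta$-th syzygy of $M_0$ over~$P$.
 For $i>0$ we obtain $\Tor_i^P(M,N)=\Tor^P_{i+\delta}(M,M_0)=0$,
since $M$ has projective dimension~$\delta$.

 The projection $K'\rarrow K'_0=P$ induces a surjection
$X\rarrow G^M$ annihilating $X_{<0}$, which gives~(3).
 Finally, the coefficient operator of $s_j$ on $\ov X$ is, up to
a sign, the multiplication by~$\eta_j$.
 The common kernel of these operators is
$\ov G{}^M\ot\eta_1\dotsm\eta_\delta$, which sits in
the degrees~$\le0$.
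 This proves~(2).
\end{proof}

\subsection{The ring} \label{ring}
 Set
$$
 U=M\oplus N\oplus N\oplus N\qquad\text{and}\qquad V=M\ot U.
$$
 The minimal resolution of $U$ is $G=G^0\oplus G^1\oplus G^2\oplus G^3$,
where $G^0=G^M$ and the other summands are copies of~$G^N$.
 By Lemma~\ref{modules}(4), the minimal resolution of $V$ is
$H=\bigoplus_aH^a$, where $H^a=G^0\ot G^a$.

 Let $\sigma$ denote the permutation of two tensor factors, with
the usual sign.
 Define a morphism of complexes $\mu\colon G\ot G\rarrow H$ on
the summands $G^a\ot G^b$ with $a\le b$ as
\begin{alignat*}{2}
 1+\sigma&\colon\ G^0\ot G^0\rarrow H^0,&\qquad
 1&\colon\ G^0\ot G^b\rarrow H^b\quad(b=1,2,3),\\
 p\ot1&\colon\ G^1\ot G^3\rarrow H^3,&\qquad
 p\ot p&\colon\ G^2\ot G^3\rarrow H^0,
\end{alignat*}
and as zero on the remaining ones.
 Extend it to the summands with $a>b$ by the rule $\mu\sigma=\mu$.
 Passing to the homology in degree~$0$, we obtain a symmetric
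$P$-bilinear map $U\times U\rarrow V$.
 It makes $R=P\oplus U\oplus V$ a commutative graded ring.
 Associativity holds because all the products of weight~$\ge3$ vanish.

\begin{thm}
 If\/ $\chr k\ne2$, then for the local ring $R$ one has\/
$\sum_i(\rk\nu^1_i)\,t^i=1+t^{\delta+1}$.
\end{thm}

\begin{proof}
 Let us check the hypotheses of Theorem~\ref{criterion}.
 Take $G'=G^1\oplus G^2$; then $\mu(G'\ot G')=0$.
 The summands
$$
 G^1\ot G^0,\quad G^2\ot G^0,\quad G^1\ot G^3,\quad G^2\ot G^3
$$
of $G'\ot G$ are mapped onto $H^1$, $H^2$, $H^3$, $H^0$, respectively,
since $p$ is surjective.
 So \eqref{koszul} holds.
 Condition~(1) holds for $y\in\ov G{}^0$ by
Lemma~\ref{modules}(1--2).

 The map $g\mapsto\ov\mu(y\ot g)$ takes $\ov G{}^a$ to $\ov H{}^a$, so
condition~(2) can be checked for each $a$ separately.
 For $a\ge1$ this map is $g\mapsto y\ot g$.
 For $a=0$ it is $g\mapsto y\ot g+g\ot y$, because $\delta$ is even.
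 The latter element is nonzero if $g$ is not proportional to~$y$,
and equals $2\lambda\,y\ot y$ if $g=\lambda y$.
\end{proof}

\begin{rem}
 The construction can be performed over the polynomial ring in a way
compatible with a grading.
 Give degree~$1$ to the variables $t$ and~$s$, degree $i+1$ to
the generators of $G^M_i$ for $i<\delta$, degree $\delta+2$ to~$y$,
and degree $-1$ to the~$\eta_j$.
 Then $N$ has one generator of degree~$2$, namely
$y\ot\eta_1\dotsm\eta_\delta$, and the others have degree~$1$.
 So $R$ is the localization of a graded algebra with three generators
of degree~$2$ and all the other generators of degree~$1$.
 For $\delta=2$, the Betti numbers of $M$ and $N$ are $(20,10,1)$ and
$(41,12,1)$, and $R$ has embedding dimension $6+20+3\cdot41=149$.
\end{rem}

\section{Residue Characteristic Two} \label{two}

 In this section $R$ is an arbitrary local ring and $F=R\la X\ra$ is
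the acyclic closure of~$k$.
 Derivations are understood as in~\ref{closures}.
 We will repeatedly use the fact that a cycle of positive degree
in $F$ is a boundary, and therefore belongs to~$\m F$.

\subsection{Essential elements} \label{essential}
 Call an element $x\in F_d$, \ $d>0$, \emph{essential} if
$\d x\in\m^2F$ and $\theta(x)$ is a unit for some derivation $\theta$
of degree~$-d$.
 Rescaling $\theta$, one can then assume that $\theta(x)=1$.
 The class of an essential element is a nonzero element of $W(F)_d$.
 In particular $d\ge2$, because $\d$ takes a basis of $F_1$ to
a minimal set of generators of~$\m$.

\begin{lem} \
\begin{enumerate}
\item If $W(F)\ne k$, then an essential element exists.
\item If there is an essential element of even degree, then $W(F)$ is
infinite-dimensional.
\end{enumerate}
\end{lem}

\begin{proof}
 Part~(1): let $x$ represent a nonzero element of $W(F)$ of the least
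positive degree~$d$.
 By~\ref{closures}, there is a derivation $\theta$ of negative degree
with $\theta(x)\notin\m F$.
 Derivations preserve $W(F)$, so $\theta$ must have degree~$-d$.

 Part~(2): let $x$ be essential and even, with $\theta(x)=1$.
 Then $\d x^{(j)}=(\d x)x^{(j-1)}\in\m^2F$ and $\theta^j(x^{(j)})=1$.
 So every $x^{(j)}$ represents a nonzero element of $W(F)$.
\end{proof}

\subsection{Odd degrees} \label{odd}
 In characteristic~$2$, an essential element of odd degree also
produces further ones.

\begin{lem}
 Assume that\/ $\chr k=2$.
 If there is an essential element of odd degree~$d$, then there is one
of degree $2d-1$ or~$2d$.
\end{lem}

\begin{proof}
 Let $x\in F_d$ be essential, with $\theta(x)=1$.
 The cycle $z=\d x\in\m^2F$ has even degree $d-1\ge2$.
 Its divided square $z^{(2)}$ is also a cycle in $\m^2F$.
 Choose $u\in F_{2d-1}$ with $\d u=z^{(2)}$.

 First suppose that $u\notin\m F$.
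 For any derivation $\zeta$ of degree~$-j$ one has
$$
 \d\zeta(u)=(-1)^j\zeta(z)z=\d(\zeta(x)z).
$$
 If $j<2d-1$, then $\zeta(u)-\zeta(x)z$ is a cycle of positive degree,
so $\zeta(u)\in\m F$.
 But by~\ref{closures} some derivation of negative degree takes $u$
outside of~$\m F$.
 Its degree must be $-(2d-1)$.
 Thus $u$ is essential.

 Now suppose that $u\in\m F$.
 We have $\d(xz)=z^2=2z^{(2)}$, so there is $v\in F_{2d}$ with
$$
 \d v=xz-2u.
$$
 Since $2\in\m$, this element belongs to~$\m^2F$.
 For degree reasons $\theta(z)=0$, whence $\theta(z^{(2)})=0$ and
$\theta(xz)=z$.
 So $\theta(u)$ is a cycle of degree $d-1$; write $\theta(u)=\d a$.
 Then
$$
 \d\theta(v)=-\theta(xz-2u)=\d(2a-x).
$$
 It follows that $\theta(v)\equiv2a-x\equiv-x$ modulo $\m F$, and
$\theta^2(v)$ is a unit.
 The square of the odd derivation $\theta$ is again a derivation;
it is compatible with the divided powers because odd elements have
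square zero.
 Thus $v$ is essential.
\end{proof}

\begin{thm}
 Let $R$ be a local ring of residue characteristic~$2$.
 If $E$ is a finitely generated $R^!$-module, then $E=R^!$.
\end{thm}

\begin{proof}
 Otherwise $W(F)$ is finite-dimensional and different from~$k$.
 By Lemma~\ref{essential}, there is an essential element of
the largest possible degree~$d$, and $d\ge3$ is odd.
 As $2d-1>d$, this contradicts the preceding lemma.
\end{proof}

\section{Conclusions and Epilogue} \label{conclusions}

\subsection{Main theorem}
 We can now answer Questions~A and~B.

\begin{thm}
 Let $k$ be a field and $n\ge1$.
 The implication
$$
 \text{$\nu^n_i=0$ for all $i\gg0$}\quad\Longrightarrow\quad
 \text{$\nu^n_i=0$ for all $i>0$}
$$
holds for all commutative Noetherian local rings with the residue
field~$k$ if and only if $n=1$ and\/ $\chr k=2$.
\end{thm}

\begin{proof}
 ``If'': in view of~\ref{operators}, this is Theorem~\ref{odd}.
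 ``Only if'': use Theorem~\ref{ci-theorem} for $n\ge2$, and
Theorem~\ref{ring} for $n=1$ and $\chr k\ne2$.
\end{proof}

\subsection{Degrees of the generators}
 Away from the characteristic~$2$, the only restrictions on
the degrees are those imposed by the Lie algebra structure.

\begin{thm}
 Let $k$ be a field with\/ $\chr k\ne2$.
 A polynomial is the Hilbert series of $E\ot_{R^!}k$ for some local
ring $R$ with the residue field~$k$ if and only if it has the form\/
$\prod_{j=1}^r(1+t^{d_j})$, where $r\ge0$ and the $d_j\ge3$ are odd.
 In this case $E$ is a free $R^!$-module of rank\/~$2^r$.
\end{thm}

\begin{proof}
 ``Only if'': let $\pi'\subset\pi$ be the Lie subalgebra generated
by $\pi^1=E^1$.
 By the Poincar\'e--Birkhoff--Witt theorem (see~\ref{closures}),
$R^!$ is the enveloping algebra of~$\pi'$, and $E$ is a free right
$R^!$-module.
 A basis is given by the ordered monomials in a homogeneous basis of
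a complement to $\pi'$ in~$\pi$, with each odd element occurring at
most once.
 This basis is finite exactly when $\pi/\pi'$ is finite-dimensional
and odd.
 Finally, $\pi/\pi'$ vanishes in degree~$1$.

 ``If'': for $r=0$ take $R=k$, and for $r=1$ use Theorem~\ref{ring}
with $\delta=d_1-1$.
 Let $R'$ and $R''$ be local $k$-algebras essentially of finite type
with the residue field~$k$, and let $F'$ and $F''$ be the minimal
resolutions of $k$ over them.
 Let $R$ be the localization of $R'\ot_kR''$ at the kernel of
the map to~$k$.
 The minimal resolution $F$ of $k$ over $R$ is the localization of
$F'\ot_kF''$.
 Its coefficient operators are those of $F'$ and of $F''$, acting on
the respective tensor factors.
 So $W(F)=W(F')\ot_kW(F'')$, and the general case follows by induction.
\end{proof}

\subsection{Epilogue}
 The rings of Section~\ref{construction} are not Cohen--Macaulay.
 This is inherent in the method: a Cohen--Macaulay ring of the form
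$P\oplus U\oplus V$ is free over~$P$, which leaves no room for
the syzygy~$y$.
 We do not know whether a counterexample to Question~B can be chosen
Artinian.

\appendix
\section{Minimal Resolutions} \label{appx}

\subsection{Coefficient operators} \label{operators}
 Let $F$ be a complex of finitely generated free modules over a local
ring $(R,\m,k)$ that is \emph{minimal}, i.~e., $\d F\subset\m F$.
 Put $\ov F=F/\m F$, and choose minimal generators $v_j$ of~$\m$.
 The differential induces a map $\ov F\rarrow\m/\m^2\ot_k\ov F$,
which we write as $c\mapsto\sum_jv_j\ot D_jc$.
 We call $D_j$ the \emph{coefficient operator} of~$v_j$.
 The common kernel $W(F)$ of these operators consists of the classes
of all $x\in F$ with $\d x\in\m^2F$.

 When $F$ is the minimal resolution of~$k$, the space $W(F)_i$ is
clearly the image of~$\nu^1_i$.
 The map dual to $\nu^1_i$ is $E^i\rarrow\Ext^i_R(R/\m^2,k)$.
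 Its kernel is the image of the connecting map
$\Ext^{i-1}_R(\m/\m^2,k)\rarrow E^i$.
 The latter is the Yoneda product with the class of the extension
$\m/\m^2\rarrow R/\m^2\rarrow k$, whose components form a basis
of~$E^1$.
 Hence (cf.~\cite{Roos} and~\cite[Section~5]{Sega})
$$
 \rk\nu^1_i=\dim W(F)_i=\dim E^i/E^{i-1}E^1=\dim\,(E\ot_{R^!}k)^i.
$$
 By the graded Nakayama lemma, $E$ is finite over $R^!$ if and only if
$W(F)$ is finite-dimensional, and $E=R^!$ if and only if $W(F)=k$.

\subsection{Acyclic closures} \label{closures}
 Angle brackets denote adjunction of exterior variables in odd degrees
and divided power variables in positive even degrees.
 By the theorem of Gulliksen and Schoeller~\cite[Theorem~6.3.5]{Av},
the minimal resolution of $k$ over $R$ is a DG algebra $F=R\la X\ra$,
called the acyclic closure.
 Every element $z$ of positive even degree in it has divided powers.
 They satisfy $\d z^{(j)}=(\d z)z^{(j-1)}$, \ $z^2=2z^{(2)}$, \
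$(z+z')^{(2)}=z^{(2)}+zz'+z'^{(2)}$, and $(az)^{(2)}=a^2z^{(2)}$ for
$a\in R$.

 By a \emph{derivation} we mean a homogeneous $R$-linear map
$\theta\colon F\rarrow F$ satisfying the graded Leibniz rule and
the equations $\theta(z^{(j)})=\theta(z)z^{(j-1)}$ and
$\d\theta=(-1)^{|\theta|}\theta\d$.
 For each variable $x\in X$ there is a derivation $\theta_x$ taking
$x$ to~$1$ and annihilating all the other variables of
degree~$\le|x|$ \cite[Lemma~6.3.3]{Av}.
 It follows that any homogeneous element $c\notin\m F$ of positive
degree is taken outside of $\m F$ by a derivation of negative degree.
 Indeed, let $x$ have the largest degree among the variables occurring
in $\bar c\in k\la X\ra$; then $\theta_x$ acts on $\bar c$ as
the partial derivative $x^{(j)}\mapsto x^{(j-1)}$.

 Suppose that $R=Q/(f_1,\dots,f_b)$, where $Q$ is regular local with
a regular system of parameters~$(v)$ and the $f_j=\sum_va_{jv}v$ form
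a regular sequence, the $a_{jv}$ being nonunits.
 Tate's theorem~\cite[Theorem~4]{Tate} says that $F=R\la X_v,T_j\ra$,
with $|X_v|=1$, \ $|T_j|=2$, \ $\d X_v=v$, and
$\d T_j=\sum_va_{jv}X_v$.

 For any local ring, $E$ is the universal enveloping algebra of
a positively graded Lie algebra~$\pi$.
 The ordered monomials in any homogeneous basis of~$\pi$, with the odd
elements not repeated, form a basis of~$E$
\cite[Sections~10.1--10.2]{Av}.

\subsection{Powers of the maximal ideal} \label{powers}
 Let $P$ be the ring $k[t_1,\dots,t_e]$ or its localization at
the origin, and let $m\ge1$.
 The minimal resolution of $P/(t)^m$ has length~$e$.
 Its first map is given by the monomials of degree~$m$, and all
the other maps by matrices of linear forms~\cite{BE}.
 As $\Ext^i_P(P/(t)^m,P)=0$ for $i<e$, the dual complex
$$
 0\rarrow P=B^0\rarrow B^1\rarrow\dotsb\rarrow B^e\rarrow0
$$
is exact except at~$B^e$.
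 It becomes split exact after localizing at any prime other than~$(t)$.

 We use the acyclicity lemma of Peskine and
Szpiro~\cite[Lemme~I.1.8]{PS} in the following form.
 Let $0\rarrow G_l\rarrow\dotsb\rarrow G_0$ be a complex of finitely
generated free $P$-modules with $l\le e$.
 If the modules $H_i(G)$ have finite length for all $i>0$, then they
vanish for all $i>0$.

\end{document}
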